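\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\down}{{\downarrow}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\LEM}{\mathbf{LEM}}
\newcommand{\WLEM}{\mathbf{WLEM}}
\newcommand{\LLPO}{\mathbf{LLPO}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\MPPR}{\mathbf{MP}_{\mathrm{PR}}}
\newcommand{\IP}{\mathbf{IP}}
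\newcommand{\CT}{\mathbf{CT}_0}
\newcommand{\wCT}{\mathbf{wCT}_0}
\newcommand{\CTmaj}{\mathbf{CT}_0^{\mathrm{maj}}}
\newcommand{\sCTmaj}{\mathbf{sCT}_0^{\mathrm{maj}}}
\newcommand{\aW}{\mathbf{W}}
\newcommand{\aL}{\mathbf{L}}
\newcommand{\aM}{\mathbf{M}}

\title{Separating weak logical principles in modified realizability subtoposes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kajikawa, Kaku, Kihara and Nakata separated the hierarchies of the weak law of excluded middle, the lesser limited principle of omniscience and Markov's principle by subtoposes of the modified realizability topos that satisfy prescribed forms of Church's thesis.
We give a short proof of their whole theorem, without reducibilities, games or computation trees.
Realizers are needed only for a few properties of the base toposes.
Forms of Church's thesis are then transferred to a subtopos by examining a single instance of the axiom being forced, and the separations follow by diagonal arguments in intuitionistic arithmetic.
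\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
A nonconstructive principle can often be made true by passing to a subtopos of a realizability topos, and one may then ask how much computability survives.
Hyland \cite{Hyl82} showed that relativization to a Turing oracle produces a subtopos of the effective topos $\Eff$.
Lifschitz realizability \cite{Lif79}, which combines $\LLPO$ with Church's thesis for functions, produces another \cite{vO96}.
The subtoposes of $\Eff$ have since been described in terms of trees by Lee--van Oosten \cite{LvO13} and in terms of games by Kihara \cite{Kih23}.

Kajikawa--Kaku--Kihara--Nakata \cite{KKKN} recently extended this line of work to Grayson's modified realizability topos $\Mod$, in which Markov's principle fails.
They separate the three hierarchies $\WLEM_n$, $\LLPO_n$ and $\MP^\lor_n$.
Hendtlass--Lubarsky \cite{HL16} had obtained similar separations by Kripke and topological models; the point of \cite{KKKN} is that the separations can be combined with forms of Church's thesis.
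We give a new proof of that result.
The principles are defined in Section \ref{sec:def}.

\begin{theorem}[{\cite[Theorem 1.1]{KKKN}}]\label{thm:main}
Let $n\geq2$.
For each of the following theories there is a nondegenerate subtopos of $\Mod$ in which it holds.
\begin{enumerate}
\item $\neg\MP^\lor_\om+\CT$.
\item $\MP^\lor_{n+1}+\neg\MP^\lor_n+\wCT+\CT!+\neg\CT$.
\item $\MP^\lor+\neg\MP+\wCT+\neg\CT!$.
\item $\MP+\CT$.
\item $\LLPO_{n+1}+\neg\MP^\lor_n+\CT!+\CTmaj$.
\item $\LLPO+\neg\MP+\wCT!+\neg\CT!+\CTmaj$.
\item $\MP+\LLPO_{n+1}+\neg\LLPO_n+\CT!$.
\item $\WLEM_{n+1}+\neg\MP^\lor_n+\CT!+\CTmaj$.
\item $\WLEM+\neg\MP+\neg\CT!+\CTmaj$.
\item $\MP+\LLPO_n+\WLEM_{n+1}+\neg\LLPO_{n-1}+\neg\WLEM_n+\CT!$.
\item $\MP+\LLPO+\WLEM_{n+1}+\neg\WLEM_n+\CT!$.
\item $\MPPR+\WLEM+\neg\LEM$.
\end{enumerate}
The models of (1)--(4) also satisfy $\neg\LLPO_\om$, those of (5)--(7) satisfy $\neg\wCT$ and $\neg\WLEM_\om$, and those of (1), (5), (6), (8), (9) satisfy $\IP$.
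The model of (12) satisfies $\sCTmaj$ and refutes each of $\CT$, $\CT!$, $\wCT$, $\wCT!$ and $\CTmaj$.
\end{theorem}

The proof in \cite{KKKN} defines a reducibility by three-player games and separates oracles through the combinatorics of their computation trees, importing three separations from \cite{BGP21,Kih23}.
It then turns oracles into topologies and constructs realizers for one principle after another.
We replace these steps by the following four.
\begin{enumerate}
\item[A.]
We use the least topology that forces an axiom.
To see that a proposition is closed for it, one has to eliminate just \emph{one} instance of the axiom (Lemma \ref{lem:force}).
Thus iterated queries need not be coded.
\item[B.]
We argue inside the base topos, from $\CT$ and a form of independence of premise (Lemma \ref{lem:base}).
An instance of the axiom is a finite disjunction of negations, and independence of premise yields one candidate witness for each disjunct.
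We eliminate the instance by choosing among these candidates, typically by taking their maximum or a value on which two of them agree (Section \ref{sec:CT}).
\item[C.]
Most negative assertions of the theorem are logical consequences of the positive ones proved in this way (Lemma \ref{lem:diag}).
For instance, Church's thesis for relations with at most $m$ values refutes both $\LLPO_m$ and $\WLEM_{m+1}$.
\item[D.]
The remaining assertions come from running the same proofs relative to the halting problem.
Item (4) then gives $\neg\WLEM_\om$ in (5)--(7), item (10) gives the separation in (11), and item (9) gives (12).
\end{enumerate}

The closest precedent for A and B is Rathjen--Swan \cite{RS20}.
Building on van Oosten \cite{vO96}, they construct Lifschitz-style models internally, from Markov's principle and an independence of premise axiom, and use them to separate the principles $\LLPO_n$.
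Our choice of axioms for (1)--(11) follows the choice of oracles in \cite{KKKN}, except that we pass to $\Eff$ where that paper adds an oracle for Markov's principle.
The agreement arguments are one-step forms of tree arguments in \cite{CH08,Kih23,KKKN}.
That finitely many answers give $\CTmaj$, and that totality of the oracle gives $\IP$, are also ideas found in \cite{KKKN}.
The combination $\WLEM+\neg\MP+\CTmaj$ occurs earlier in van den Berg's Herbrand topos \cite{vdB13}.
Other borrowings are credited where they are used.

\subsection{Contents}
Section \ref{sec:logic} collects implications between the principles.
Section \ref{sec:LT} constructs the toposes.
Section \ref{sec:CT} determines the forms of Church's thesis that they satisfy, and ends with the proof of Theorem \ref{thm:main}.

We take for granted the construction of $\Eff$ and $\Mod$ from triposes \cite{vO97,vO08} and two general facts about subtoposes, stated below as Facts \ref{fact:translation} and \ref{fact:tripos}.
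No result of \cite{KKKN} and no earlier separation theorem is assumed.
The metatheory is classical.

\section{Logical Principles}\label{sec:logic}

In this section we reason in intuitionistic higher-order arithmetic.
A proposition $p$ is {\bf stable} if $\neg\neg p\to p$.
In proving a stable proposition one may use finitely many instances of excluded middle, and hence remove $\neg\neg$ from finitely many hypotheses.

\subsection{Definitions}\label{sec:def}

\begin{notation}
Let $T$ be Kleene's predicate, and let $o(s)$ be the output of the computation $s$.
Thus $\varphi_e(x)\down=y$ means $\exists s\,(T(e,x,s)\land o(s)=y)$, and there is at most one $s$ with $T(e,x,s)$.
We write $c\down$ for $\varphi_c(0)\down$ and $c\down y$ for $\varphi_c(0)\down=y$, and call $c$ a \emph{program}.
A \emph{solution} of a predicate $p$ on $\N$ is a number $y$ with $p(y)$.
We say that $p$ has \emph{at most $m$ solutions} if among any $m+1$ solutions two are equal.
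\end{notation}

\begin{definition}
Let $1\leq m\leq\om$.
Propositions and predicates below are universally quantified.
\begin{itemize}
\item $\WLEM_m$: if $(a_i)_{i<m}$ are pairwise incompatible propositions, then $\exists i<m\,\neg a_i$.
\item $\LLPO_m$: if $\alpha\colon m\times\N\to2$ takes the value $1$ at most once, then $\exists i<m\,\forall t\ \alpha(i,t)=0$.
\item $\MP^\lor_m$: the same, under the further hypothesis that $\alpha$ is not identically $0$.
\item $\MP$: if $\alpha\colon\N\to2$ is not identically $0$, then $\exists t\ \alpha(t)=1$.
\item $\MPPR$: $\forall c\,(\neg\neg c\down\to c\down)$.
\item $\IP$: $(\neg a\to\exists y\in\N\,p(y))\to\exists y\in\N\,(\neg a\to p(y))$.
\end{itemize}
The principles $\WLEM$, $\LLPO$ and $\MP^\lor$ are the cases $m=2$, and $\LEM$ is excluded middle.
\end{definition}

\begin{definition}
Each form of {\bf Church's thesis} has the hypothesis $\forall x\in\N\,\exists y\in\N\,A(x,y)$.
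The conclusions are:\footnote{The formula displayed for $\sCTmaj$ in \cite[Section 7.6]{KKKN}, with its last term $\varphi_e(x)$ read as $\varphi_e(x,t)$, follows from ours. Ours also asserts that the lower semicomputable bound $\max_t\varphi_e(x,t)$ exists.}
\begin{align*}
\CT:&\quad\exists e\,\forall x\,\exists y\,(\varphi_e(x)\down=y\land A(x,y)),\\
\wCT:&\quad\exists e\,\forall x\,\neg\neg\exists y\,(\varphi_e(x)\down=y\land A(x,y)),\\
\CTmaj:&\quad\exists e\,\forall x\,\exists b\,(\varphi_e(x)\down=b\land\exists y\leq b\,A(x,y)),\\
\sCTmaj:&\quad\exists e\,\big[\varphi_e\text{ is total}\land\forall x\,\exists t\,\big(\forall u\ \varphi_e(x,u)\leq\varphi_e(x,t)\land\exists y\leq\varphi_e(x,t)\,A(x,y)\big)\big].
\end{align*}
In $\CT!$ and $\wCT!$ the hypothesis is strengthened to $\forall x\,\exists!y\,A(x,y)$.
We write $\wCT^{\leq m}$ for $\wCT$ restricted to those $A$ for which every $A(x,\cdot)$ has at most $m$ solutions.
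So $\wCT^{\leq1}$ is $\wCT!$, and by $\wCT^{\leq\om}$ we mean $\wCT$.
\end{definition}

\subsection{Programs in place of sequences}
The axioms that we shall force are $\aW_m:=\WLEM_m$ and
\[
\aL_m:\ \ \forall c\ \exists i<m\ \neg(c\down i),
\qquad\qquad
\aM_m:\ \ \forall c\,\big(\neg\neg c\down\to\exists i<m\ \neg(c\down i)\big).
\]
The following implications will be used without comment.
The last is the logical form of a reduction in \cite[Section 4.5]{KKKN}, which refines one in \cite{Kih23}.

\begin{obs}
We have $\aW_m\to\aL_m\to\aM_m$, and each of these axioms weakens as $m$ grows.
Also $\MPPR\to\aM_2$, and $\aM_m+\aW_{m+1}\to\aL_m$ for finite $m$.
\end{obs}

\begin{proof}
Only the last needs an argument.
Apply $\aW_{m+1}$ to $c\down0,\dots,c\down(m-1),\neg c\down$.
Either we get $\neg(c\down i)$ for some $i<m$, or we get $\neg\neg c\down$ and can apply $\aM_m$.
\end{proof}

\begin{lemma}\label{lem:seq}
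The principles $\LLPO_m$, $\MP^\lor_m$ and $\MP$ imply $\aL_m$, $\aM_m$ and $\MPPR$, respectively.
Under $\wCT!$ the three converses hold, and $\MPPR$ implies $\CT!$.
\end{lemma}

\begin{proof}
Given $c$, put $\alpha(i,s)=1$ iff $T(c,0,s)$ and $o(s)=i$, where an output $\geq m$ is counted as $0$.
Then $\alpha$ takes the value $1$ at most once, and it is not identically $0$ if $\neg\neg c\down$.
If its $i$th row vanishes then $\neg(c\down i)$, and if it takes the value $1$ then $c\down$.
This gives the three implications (for $\MP$, take $m=1$).

Now assume $\wCT!$.
Given $\alpha\colon m\times\N\to2$, take $e$ with $\neg\neg(\varphi_e(i,t)\down=\alpha(i,t))$ for all $i<m$ and $t$.
Let $c$ search for $i<m$ and $t$ with $\varphi_e(i,t)\down=1$, and output $i$.
Then $c\down i$ implies $\exists t\,\alpha(i,t)=1$, and $\alpha(i,t)=1$ implies $\neg\neg c\down$.
Hence $\neg\neg c\down$ if $\alpha$ is not identically $0$.
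If $\alpha$ takes the value $1$ at most once, it also follows that $\neg(c\down i)$ implies $\forall t\,\alpha(i,t)=0$.
This gives the converses.

Finally, let $e$ be supplied by $\wCT!$ for a relation $A$.
By $\MPPR$, each $\varphi_e(x)$ halts.
Its value is the unique solution of $A(x,\cdot)$, since equality of numbers is stable.
\end{proof}

\subsection{Diagonal arguments}
Part (b) below is the usual conflict between $\IP$, Church's thesis and Markov's principle; cf.~\cite{Tro73}.
Part (c) is a variant of Ishihara's result \cite{Ish93} that Church's thesis closes the gap between $\MP^\lor$ and $\MP$.

\begin{lemma}\label{lem:diag}~
\begin{enumerate}
\item[(a)] For $1\leq m\leq\om$, $\wCT^{\leq m}$ implies $\neg\aL_m$. For finite $m$ it also implies $\neg\aW_{m+1}$.
\item[(b)] $\IP+\CTmaj$ implies $\neg\MPPR$.
\item[(c)] Each of $\CT+\aM_\om$ and $\CT!+\aM_2$ implies $\MPPR$.
\end{enumerate}
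\end{lemma}

\begin{proof}
(a)
For $i<m$ let $a_i(x)$ be $\varphi_x(x)\down=i$.
If $m$ is finite, let $a_m(x)$ be $\neg\exists i<m\,a_i(x)$.
Under $\aL_m$ put $A(x,i):=(i<m\land\neg a_i(x))$, and under $\aW_{m+1}$ put $A(x,i):=(i\leq m\land\neg a_i(x))$.
In both cases $A$ is total and each $A(x,\cdot)$ has at most $m$ solutions; in the second case this is because $a_0(x),\dots,a_m(x)$ cannot all be false.
Take $e$ from $\wCT^{\leq m}$.
As we seek a contradiction, we may assume that $\varphi_e(e)\down=i$ with $A(e,i)$.
But then $a_i(e)$ holds.

(b)
Assume $\MPPR$.
Applying $\IP$ with the premise $\neg\neg\varphi_x(x)\down$, we get $\forall x\,\exists y\,(\varphi_x(x)\down\to\varphi_x(x)<y)$.
By $\CTmaj$ there is a total $\varphi_e$ such that $\varphi_x(x)<\varphi_e(x)$ whenever $\varphi_x(x)\down$.
Take $x=e$.

(c)
Let $m$ be $\om$ or $2$ accordingly, and suppose $\neg\neg c\down$.
For each $x$, let $c_x$ be the following program.
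It searches for $s$ with $T(c,0,s)$.
It then outputs $o(t)$ if there is $t\leq s$ with $T(x,x,t)$ and $o(t)<m$, and outputs $0$ otherwise.

We have $\neg\neg\exists i<m\,(c_x\down i)$.
So by $\aM_m$ there is $i<m$ with $\neg(c_x\down i)$, and $i$ is unique if $m=2$.
Church's thesis gives a total $\varphi_e$ choosing such an $i$ for each $x$.
Take $t$ with $T(e,e,t)$, so that $o(t)<m$ and $\neg(c_e\down o(t))$.
By the definition of $c_e$, no $s\geq t$ satisfies $T(c,0,s)$.
Therefore $\neg\neg\exists s<t\,T(c,0,s)$.
Bounded formulas are decidable, so $c\down$.
\end{proof}

\begin{remark}[Relativization]
We may add a function symbol for an oracle $X$ and use $T^X,\varphi^X$ in place of $T,\varphi$.
No proof changes.
A superscript $X$ on a principle indicates this reading.
The principles $\aW_m$, $\IP$ and $\LEM$ do not mention programs, so they are unaffected.
\end{remark}

\section{Lawvere--Tierney Modality}\label{sec:LT}

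\subsection{Sheaf subtopos}
Let $\E$ be a topos with a natural numbers object.
A {\bf topology} is a map $j\colon\Omega\to\Omega$ which is internally monotone, inflationary and idempotent.
Topologies correspond to subtoposes $\E_j$, and $\E_{j'}\subseteq\E_j$ iff $j\leq j'$.
A proposition $q$ is {\bf closed} if $jq\to q$.
We call $j$ and $\E_j$ {\bf dense} if $\bot$ is closed.
In that case $\neg jp\leftrightarrow\neg p$, stable propositions are closed, and $\E_j$ is nondegenerate if $\E$ is.

Sheafification preserves finite limits and the natural numbers object, so a symbol for a function $\N^k\to\N$ of $\E$ is also interpreted in $\E_j$.
The logic of $\E_j$ has the following standard description.

\begin{fact}[see \cite{Joh02,vO08,vdB19}]\label{fact:translation}
Let $j$ be dense.
A sentence whose variables stand for numbers, propositions and predicates on numbers holds in $\E_j$ iff its \emph{translation} holds in $\E$.
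The translation puts $j$ in front of every disjunction and existential quantifier, and restricts propositions and predicates to closed ones.
\end{fact}

\subsection{Forcing an axiom}
From now on, $\Theta$ and $\Theta'$ denote finite sets of axioms taken from $\MPPR$ and $\aM_m,\aL_m,\aW_m$ $(2\leq m\leq\om)$.
Each such axiom asserts every member of a subset of $\Omega$, namely
\begin{align*}
\MPPR&:\ \{c\down\mid\neg\neg c\down\},&
\aM_m&:\ \{\exists i<m\,\neg(c\down i)\mid\neg\neg c\down\},\\
\aL_m&:\ \{\exists i<m\,\neg(c\down i)\mid c\in\N\},&
\aW_m&:\ \{\exists i<m\,\neg a_i\mid(a_i)_{i<m}\text{ pairwise incompatible}\}.
\end{align*}
Let $D_\Theta$ be the union of these subsets over the axioms in $\Theta$.
A proposition $q$ is {\bf $\Theta$-closed} if
\[\forall d\in D_\Theta\ \big((d\to q)\to q\big).\]
The construction in the next proof is the well-known one of the least topology forcing a predicate; see \cite{Hyl82}, or \cite[Section 3]{AB26} for its reading in terms of oracles.

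\begin{lemma}\label{lem:force}
There is a dense subtopos $\E[\Theta]$ whose closed propositions are the $\Theta$-closed ones.
A dense subtopos of $\E$ satisfies $\Theta$ iff it is contained in $\E[\Theta]$.
Consequently:
\begin{enumerate}
\item[(a)] If $\Theta$ holds in a dense subtopos, then it holds in every smaller dense subtopos.
\item[(b)] If $\Theta'\vdash\Theta$, then every $\Theta'$-closed proposition is $\Theta$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Theta$-closed propositions are closed under arbitrary meets.
Hence
\[jp:=\forall q\,\big(q\text{ is $\Theta$-closed}\land(p\to q)\to q\big)\]
is the least $\Theta$-closed proposition implied by $p$, and $j$ is a topology with the required closed propositions.
It is dense because $\neg\neg d$ holds for all $d\in D_\Theta$.
Put $\E[\Theta]=\E_j$.

Let $j'$ be dense.
By Fact \ref{fact:translation}, $\E_{j'}$ satisfies $\Theta$ iff $j'd$ holds for all $d\in D_\Theta$.
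(For $\aW_m$, note that each $a_i$ may be replaced by the closed proposition $\neg\neg a_i$.)
If this condition holds, then every $j'$-closed proposition is $\Theta$-closed, so $j\leq j'$.
Conversely, $jd$ holds for $d\in D_\Theta$, since $d\to jd$ and $jd$ is $\Theta$-closed.
So $j\leq j'$ implies the condition.
\end{proof}

\subsection{The base toposes}
Fix an oracle $X\subseteq\N$ and write $r\cdot x$ for $\varphi^X_r(x)$.
As usual, the coding is chosen so that $0\cdot x=0$ and $\pair{0,0}=0$.
For $B,C\subseteq\N$, let $B\Rightarrow C$ be the set of $r$ such that $r\cdot x$ is defined and lies in $C$ for all $x\in B$.
We recall the two triposes.
\begin{itemize}
\item For $\Eff^X$, truth values are subsets of $\N$. Conjunction is given by pairing and implication by $\Rightarrow$.
\item For $\Mod^X$, truth values are pairs $P=(P_-,P_+)$ with $P_-\subseteq P_+\subseteq\N$ and $0\in P_+$.
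The members of $P_-$ and $P_+$ are the \emph{actual} and the \emph{potential} realizers.
Conjunction is componentwise, $\bot=(\emptyset,\N)$, and
\[P\to Q=\big((P_-\Rightarrow Q_-)\cap(P_+\Rightarrow Q_+),\ P_+\Rightarrow Q_+\big).\]
\end{itemize}
In both, $P\vdash Q$ holds between families of truth values if the implications $P_i\to Q_i$ have a common (actual) realizer.
Quantifiers over nonempty sets are unions and intersections, and so are quantifiers over $\Omega^m$ for finite $m$.
The natural numbers object is $\N$ with equality $\{x\}\cap\{y\}$ in $\Eff^X$ and $(\{x\}\cap\{y\},\N)$ in $\Mod^X$.
We omit $X$ when it is empty.

Three consequences of the definitions will be used.
\begin{itemize}
\item A negation that has an (actual) realizer is realized by $0$.
\item Every sentence or its negation holds.
By Fact \ref{fact:translation} this remains so in dense subtoposes.
To refute a principle there, it is therefore enough to show that it does not hold.
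\item Total $X$-computable functions are morphisms $\N^k\to\N$, and every true universally quantified equation between them holds internally.
It then also holds in all dense subtoposes.
\end{itemize}

\begin{fact}[see {\cite[Section 2.5]{vO08}}]\label{fact:tripos}
Let $f^*$ map the truth values of a tripos to those of a second tripos, and let $f_*$ map in the opposite direction.
Suppose that $f^*$ preserves finite meets and that, for all families $P$ and $Q$, we have $f^*f_*Q\dashv\vdash Q$, and $f^*P\vdash Q$ iff $P\vdash f_*Q$.
Then the second topos is the subtopos of the first given by the topology $f_*f^*$.
\end{fact}

Let $K$ be the halting problem.
Embeddings of the following kind are familiar; cf.~\cite{Hyl82,HO93,vO97}.

\begin{lemma}\label{lem:embed}
The toposes $\Eff$ and $\Mod^K$ are dense subtoposes of $\Mod$, and $\Eff^K$ is a dense subtopos of $\Eff$.
The unrelativized axioms $\MPPR$ and $\aL_2$ hold in $\Mod^K$ and in $\Eff^K$.
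\end{lemma}

\begin{proof}
Put $S^XB=\{c\mid\varphi^X_c(0)\down\in B\}$, and use Fact \ref{fact:tripos} with the following maps.
\[
\begin{array}{lll}
\Eff\subseteq\Mod:&f^*P=P_-,&f_*B=(S^\emptyset B,\N);\\
\Mod^K\subseteq\Mod:&f^*P=P,&f_*Q=(S^KQ_-,S^KQ_+);\\
\Eff^K\subseteq\Eff:&f^*B=B,&f_*B=S^KB.
\end{array}
\]
In each case $f^*$ preserves finite meets.
If $r$ realizes $f^*P\vdash Q$, then $P\vdash f_*Q$ is realized by the total computable map sending $x$ to a program for $r\cdot x$.
For the converse, run the program.
Running a program and forming a constant program give $f^*f_*Q\dashv\vdash Q$.
Density holds because $S^X\emptyset=\emptyset$.

There is a total $K$-computable $h$ with $\forall c,s\,(T(c,0,s)\to h(c)=s)$.
So the unrelativized $c\down$ is decidable in $\Mod^K$ and $\Eff^K$, which gives $\MPPR$ and $\aL_2$.
\end{proof}

From here until Section \ref{sec:proof}, all programs and principles are relative to $X$.
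For a predicate $p$ on $\N$, define
\[c\Vdash p\ :=\ \neg\neg\exists y\,(c\down y\land p(y)),\qquad\qquad\Diamond p\ :=\ \exists c\,(c\Vdash p).\]
The next lemma is our last use of realizers.
Apart from the formulation of (c), it is standard \cite{Tro73,Hyl82,vO97}.
We include the proof because we need it for arbitrary predicates.

\begin{lemma}\label{lem:base}~
\begin{enumerate}
\item[(a)] $\CT$ holds in $\Mod^X$ and $\Eff^X$, and $\MPPR$ holds in $\Eff^X$.
\item[(b)] $\IP$ holds in $\Mod^X$, also with $\exists y\in\Omega^m$ ($m$ finite) in place of $\exists y\in\N$.
\item[(c)] In both toposes, $\neg a\to\Diamond p$ implies $\exists c\,(\neg a\to c\Vdash p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algorithms below do not depend on the predicates or on their parameters.
In $\Mod^X$ we may assume that the set of potential realizers of a predicate does not depend on its number arguments: replace $p(y)$ by the equivalent $\exists z\,(y=z\land p(z))$.
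Call this set $Q$.

(a)
Let $r$ be given for the hypothesis $\forall x\exists y\,A(x,y)$, and write $r\cdot x=\pair{y_x,w_x}$.
Compute an index $e$ of $x\mapsto y_x$.
Return $e$ together with an index of $x\mapsto(y_x,s_x,w_x)$, where $s_x$ is found by searching for $T^X(e,x,s_x)$.
\begin{itemize}
\item \emph{Potential.} A potential $r$ is total and has $w_x\in Q$ for all $x$. So every search ends, and the result is a potential realizer.
\item \emph{Actual.} If $r$ is actual, then in addition $w_x$ is an actual realizer of $A(x,y_x)$.
\end{itemize}
The same algorithm works in $\Eff^X$, where $\MPPR$ is realized by unbounded search.

(b)
Given $r$ for $\neg a\to\exists y\,p(y)$, compute $r\cdot0=\pair{y,w}$ and return $\pair{y,\lambda u.w}$.
\begin{itemize}
\item \emph{Potential.} Since $0$ is a potential realizer of $\neg a$, the value $r\cdot 0$ is defined and $w\in Q$.
\item \emph{Actual.} Let $r$ be actual. If $\neg a$ has an actual realizer, then $0$ is one, so $w\in p(y)_-$. Otherwise every potential realizer of $\neg a\to p(y)$ is actual.
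\end{itemize}
For $\Omega^m$ return $\lambda u.w$, where $w=r\cdot0$.
Here $w\in p(y)_+$ for some $y$, and $w\in p(y)_-$ for some $y$ if $r$ is actual and $\neg a$ has an actual realizer.
So the same verification applies.

(c)
In $\Mod^X$ this is an instance of $\IP$.
In $\Eff^X$, given $r$, write down the program $c$ which computes $r\cdot0=\pair{c',w}$ and then runs $c'$.
Return $\pair{c,\lambda u.0}$.
If $\neg a$ is realized, then so is $c'\Vdash p$, and $c$ has the same output as $c'$.
Hence the negation $c\Vdash p$ is realized by $0$.
\end{proof}

\begin{cor}\label{cor:mod}
$\Mod^X$ refutes $\aM_\om$.
\end{cor}

\begin{proof}
It satisfies $\CT$ and $\IP$, so parts (b) and (c) of Lemma \ref{lem:diag} apply.
\end{proof}

\section{Church's Thesis in the Subtoposes}\label{sec:CT}

In the three propositions below we argue inside the base topos, and $j$ is the topology of the subtopos under discussion.
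By Fact \ref{fact:translation}, the hypothesis of Church's thesis becomes $\forall x\,j\exists y\,A(x,y)$, with $A$ closed.
Any closed consequence of $\exists y\,A(x,y)$ is therefore true.
We find a suitable one and apply $\CT$ in the base.

\subsection{$\wCT$ and its variants}

\begin{prop}\label{prop:weak}
Let $\E$ be $\Mod^X$ or $\Eff^X$, and let $1\leq m<\om$.
\begin{enumerate}
\item[(a)] If $\aM_2\vdash\Theta$, then $\E[\Theta]$ satisfies $\wCT$.
\item[(b)] If $\aM_2+\aW_{m+2}\vdash\Theta$, then $\E[\Theta]$ satisfies $\wCT^{\leq m}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{For every $p$, the proposition $\Diamond p$ is $\aM_2$-closed.}
Suppose that $\neg\neg c\down$ and that $\exists i<2\,\neg(c\down i)$ implies $\Diamond p$.
Lemma \ref{lem:base}(c) gives programs $c_0,c_1$ with $\neg(c\down i)\to c_i\Vdash p$.
Let $c'$ run $c$, and then run $c_1$ if the output was $0$ and $c_0$ otherwise.
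To prove the stable proposition $c'\Vdash p$ we may assume $c\down$.
Then $c'$ behaves as some $c_i$ with $\neg(c\down i)$, as required.

\emph{If $p$ has at most $m$ solutions, then $\Diamond p$ is $\aW_{m+2}$-closed.}
Suppose that $a_0,\dots,a_{m+1}$ are pairwise incompatible and that $\exists i\,\neg a_i$ implies $\Diamond p$.
Again take programs $c_i$ with $\neg a_i\to c_i\Vdash p$.
Let $c'$ run them in parallel and output the first value that two of them have returned.
To prove $c'\Vdash p$ we may assume that every $a_i$ is decided, and that every $c_i$ with $\neg a_i$ returns a solution.
So all the programs, with at most one exception, return solutions.
Two of these $m+1$ solutions coincide, and hence $c'$ halts.
Its output was returned by two programs, so it is a solution.

\emph{Conclusion.}
Suppose $\forall x\,j\exists y\,A(x,y)$, where in case (b) each $A(x,\cdot)$ has at most $m$ solutions.
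(This restriction is unchanged by the translation, since equality of numbers is decidable.)
By the above and Lemma \ref{lem:force}(b), $\Diamond A(x,\cdot)$ is closed.
It follows from $\exists y\,A(x,y)$, so it holds for all $x$.
By $\CT$ there is a total computable map $x\mapsto c_x$ with $c_x\Vdash A(x,\cdot)$.
Let $\varphi_e(x)$ run $c_x$.
Then $\forall x\,\neg\neg\exists y\,(\varphi_e(x)\down=y\land A(x,y))$, which implies the translated conclusion.
\end{proof}

\subsection{Consequences of independence of premise}
Over $\Mod^X$ the candidates are numbers rather than programs, which gives stronger conclusions.

\begin{prop}\label{prop:strong}
Let $2\leq n<\om$.
If $\aW_{n+1}\vdash\Theta$, then $\Mod^X[\Theta]$ satisfies $\CT!$ and $\neg\aM_n$.
\end{prop}

\begin{proof}
Let $p$ be a stable predicate which either has at most one solution, or has only solutions below $n$.
We claim that $\exists y\,p(y)$ is $\aW_{n+1}$-closed, and hence closed.

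Suppose that $a_0,\dots,a_n$ are pairwise incompatible and that $\exists i\,\neg a_i$ implies $\exists y\,p(y)$.
By $\IP$ there are numbers $y_0,\dots,y_n$ with $\neg a_i\to p(y_i)$.
We may assume that two of them coincide:
\begin{itemize}
\item In the first case, this assertion is decidable, so we may assume that every $a_i$ is decided.
At least two $a_i$ are false, and the corresponding $y_i$ are equal.
\item In the second case, $y_i\geq n$ implies $\neg\neg a_i$, so any such $y_i$ can be replaced by $0$.
Now use the pigeonhole principle.
\end{itemize}
Let $y=y_i=y_l$ with $i\neq l$.
Then $\neg p(y)$ would give $\neg\neg a_i$ and $\neg\neg a_l$, which is impossible.
So $p(y)$ holds, and the claim is proved.

\emph{Failure of $\aM_n$.}
By the claim, $\exists i<n\,\neg(c\down i)$ is closed.
So $\aM_n$ is equivalent to its translation, and it fails by Corollary \ref{cor:mod}.

\emph{Validity of $\CT!$.}
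Suppose that $A$ is closed, that each $A(x,\cdot)$ has at most one solution, and that $\forall x\,j\exists y\,A(x,y)$.
The claim applies to $\neg\neg A(x,\cdot)$, so $\forall x\,\exists y\,\neg\neg A(x,y)$.
By $\CT$ there is a total $\varphi_e$ with $\neg\neg A(x,\varphi_e(x))$ for all $x$.
Any solution of $A(x,\cdot)$ equals $\varphi_e(x)$.
Thus $A(x,\varphi_e(x))$ is a closed consequence of $\exists y\,A(x,y)$, and so it holds.
\end{proof}

\begin{prop}\label{prop:maj}
Let $\Theta$ be $\{\aL_m\}$ or $\{\aW_m\}$, where $2\leq m<\om$.
Then $\Mod^X[\Theta]$ satisfies $\CTmaj$, $\IP$ and $\neg\MPPR$.
\end{prop}

\begin{proof}
Each $d\in D_\Theta$ is a disjunction of $m$ negations.
Applying $\IP$ to each disjunct and taking the largest witness, we get
\begin{equation}\label{eq:max}
(d\to\exists k\,q_k)\to\exists k\,(d\to q_k)\qquad\text{whenever }\forall k\,(q_k\to q_{k+1}).\tag{$\ast$}
\end{equation}

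\emph{Validity of $\CTmaj$.}
By \eqref{eq:max}, the proposition $\exists b\,j\exists y\leq b\,A(x,y)$ is closed.
So $\forall x\,j\exists y\,A(x,y)$ implies $\forall x\,\exists b\,j\exists y\leq b\,A(x,y)$.
Now apply $\CT$.

\emph{Validity of $\IP$.}
Consider the single-query operator $\sigma q:=\exists d\in D_\Theta\,(d\to q)$; cf.~\cite{AB26}.
It is monotone and inflationary, and $\sigma jq\to jq$.
By induction, $\sigma^kq\to jq$ for all $k$.
By \eqref{eq:max}, $\exists k\,\sigma^kq$ is closed.
Therefore
\[jq\leftrightarrow\exists k\,\sigma^kq.\]

For $\aL_m$, the set $D_\Theta$ is an image of $\N$.
For $\aW_m$, it is the image of $\Omega^m$ under the map sending $(b_i)_{i<m}$ to $\exists i<m\,\neg(b_i\land\forall l<i\,\neg b_l)$.
In either case Lemma \ref{lem:base}(b) gives $(\neg a\to\sigma q)\to\sigma(\neg a\to q)$ for all $a$ and $q$.
By induction the same holds for each $\sigma^k$.
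One more application of $\IP$, to the quantifier $\exists k$, gives
\[(\neg a\to jq)\to j(\neg a\to q).\]
Take $q=\exists y\,p(y)$ and apply $\IP$ under $j$.
We obtain $(\neg a\to j\exists y\,p(y))\to j\exists y\,(\neg a\to p(y))$, which is the translation of $\IP$.

Finally, $\neg\MPPR$ follows from Lemma \ref{lem:diag}(b).
\end{proof}

\subsection{Proof of Main Theorem}\label{sec:proof}
Principles without a superscript are now unrelativized.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the following models.
By Lemmas \ref{lem:force} and \ref{lem:embed}, each is a dense subtopos of $\Mod$ and satisfies the axioms in brackets.
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
(1)&\Mod&(5)&\Mod[\aL_{n+1}]&(9)&\Mod[\aW_2]\\[2pt]
(2)&\Mod[\aM_{n+1}]&(6)&\Mod[\aL_2]&(10)&\Eff[\aW_{n+1}]\\[2pt]
(3)&\Mod[\aM_2]&(7)&\Eff[\aL_{n+1}]&(11)&\Eff[\aL_2,\aW_{n+1}]\\[2pt]
(4)&\Eff&(8)&\Mod[\aW_{n+1}]&(12)&\Mod^K[\aW_2]
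\end{array}
\]
Except in (9) and (12), the bracketed axioms follow from $\aM_2+\aW_3$, so $\wCT!$ holds by Proposition \ref{prop:weak}(b).
By Lemma \ref{lem:seq}, in these ten models $\aM_m$ gives $\MP^\lor_m$ and $\aL_m$ gives $\LLPO_m$.
The models (4), (7), (10) and (11) inherit $\MPPR$ from $\Eff$, so by the same lemma they satisfy $\MP$ and $\CT!$.
In every model, a refutation of $\aM_m$, $\aL_m$ or $\MPPR$ refutes $\MP^\lor_m$, $\LLPO_m$ or $\MP$, respectively.
We check what remains.

\smallskip
(1) and (4).
Use Lemma \ref{lem:base} and Corollary \ref{cor:mod}.

\smallskip
(2).
Propositions \ref{prop:weak}(a) and \ref{prop:strong} give $\wCT$, $\CT!$ and $\neg\aM_n$.
So $\MPPR$ fails while $\aM_\om$ holds, and Lemma \ref{lem:diag}(c) gives $\neg\CT$.

\smallskip
(3).
Proposition \ref{prop:weak}(a) gives $\wCT$.
If $\MPPR$ held, it would hold in the smaller topos $\Mod[\aW_2]$, contrary to Proposition \ref{prop:maj}.
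Lemma \ref{lem:diag}(c) now gives $\neg\CT!$.

The models (1)--(4) all satisfy $\wCT$, so they refute $\aL_\om$ by Lemma \ref{lem:diag}(a).

\smallskip
(5) and (8).
Propositions \ref{prop:strong} and \ref{prop:maj} give $\neg\aM_n$, $\CT!$, $\CTmaj$ and $\IP$.

\smallskip
(6) and (9).
Proposition \ref{prop:maj} gives $\CTmaj$, $\IP$ and $\neg\MPPR$.
Since $\aM_2$ holds, Lemma \ref{lem:diag}(c) gives $\neg\CT!$.

\smallskip
(7).
Since $\aM_2+\aW_{n+2}\vdash\aL_{n+1}$, Proposition \ref{prop:weak}(b) gives $\wCT^{\leq n}$.
So $\aL_n$ fails by Lemma \ref{lem:diag}(a).

The models (5)--(7) satisfy $\aL_\om$, so they refute $\wCT$ by the same lemma.
Each of them contains $\Eff^K$, because $\Eff^K$ satisfies $\aL_2$.
But $\Eff^K$ satisfies $\CT^K$, so it refutes $\aL_\om^K$ and hence $\aW_\om$.
By Lemma \ref{lem:force}(a), the models (5)--(7) refute $\aW_\om$.

\smallskip
(10).
The axiom $\aL_n$ follows from $\MPPR+\aW_{n+1}$.
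Proposition \ref{prop:weak}(b) gives $\wCT^{\leq n-1}$, which refutes $\aL_{n-1}$ and $\aW_n$ by Lemma \ref{lem:diag}(a).

\smallskip
(11).
The topos $\Eff^K[\aW_{n+1}]$ satisfies $\aL_2$ and $\aW_{n+1}$, so it is contained in our model.
It refutes $\aW_n$, by the proof of (10) relative to $K$.
By Lemma \ref{lem:force}(a), so does our model.

\smallskip
(12).
The model inherits $\MPPR$ from $\Mod^K$.
Proposition \ref{prop:maj} gives $\IP$, $(\CTmaj)^K$ and $\neg\MPPR^K$, and the last implies $\neg\LEM$.
By Lemma \ref{lem:diag}(b), $\CTmaj$ fails.
By Lemma \ref{lem:diag}(a) with $m=1$, $\wCT!$ fails, and with it $\CT$, $\CT!$ and $\wCT$.

It remains to derive $\sCTmaj$ from $(\CTmaj)^K$, which we do as in the limit lemma.
Let $K_t$ be the part of $K$ enumerated by stage $t$.
Let $g(e,x,t)$ be the output of $\varphi^{K_t}_e(x)$ if this halts within $t$ steps, and $0$ otherwise; $g$ is primitive recursive.
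If $T^K(e,x,s)$, then $g(e,x,u)=o(s)$ for all $u$ beyond a stage which $K$ computes from $s$.
So there is a total $K$-computable $\mu$ such that
\[\forall e,x,s,u\ \big(T^K(e,x,s)\to\max\{o(s),g(e,x,u)\}\leq g(e,x,\mu(e,x,s))\big).\]
This true sentence can be written as a universally quantified equation, so it holds in the model.
Now argue in the model.
Given a total relation $A$, take the index $e$ supplied by $(\CTmaj)^K$.
Then an ordinary index of $(x,t)\mapsto g(e,x,t)$ witnesses $\sCTmaj$: for each $x$, take $s$ with $T^K(e,x,s)$ and put $t=\mu(e,x,s)$.
\end{proof}

\begin{remark}
We have proved the valid forms of Church's thesis for arbitrary predicates.
The invalid forms were refuted through Lemma \ref{lem:diag}, which applies them only to arithmetical relations with number parameters.
So the assertions about Church's thesis also hold when its forms are read as first-order schemata.
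\end{remark}

\section{Future Works}
The theory of total Weihrauch degrees in \cite{KKKN} is of independent interest, and we have not tried to recover it.
The problem raised there of obtaining the separations in realizability models with dependent choice is also untouched.

Our argument suggests a further question.
Section \ref{sec:CT} uses little about the base beyond Lemma \ref{lem:base}, and Rathjen--Swan \cite{RS20} were able to carry their internal construction over to function realizability.

\begin{question}
Which items of Theorem \ref{thm:main} have analogues over modified realizability for Kleene's second algebra, with continuity principles in place of the forms of Church's thesis?
\end{question}

\end{document}
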